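\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Al}{\mathsf{A}}
\newcommand{\Bil}{\mathsf{B}}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\kil}{\mathsf{k}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sig}{\mathcal{X}}
\newcommand{\Fld}{\mathcal{F}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\glue}[1]{\mathbin{\#_{#1}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
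\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Quantum L\'evy processes beyond Markov regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum L\'evy processes on multiplier $C^*$-bialgebras are studied without
assuming norm continuity. The product systems they generate are determined:
in particular every spatial Arveson system occurs, already for a compact
quantum semigroup. Realisation in Fock space is shown to fail even for
commutative $C^*$-bialgebras, by constructing a L\'evy process with continuous
paths in a compact topological monoid which generates a black noise. A Fock
space realisation does exist when variances over time $h$ are $O(h)$ on a dense
set, and this rate is proved to be optimal. The Schoenberg correspondence
survives. For a class of bialgebras containing all compact quantum semigroups
and all locally compact quantum groups, the generating functionals are
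characterised by a maximum principle, compatibility with translations, and
maximality.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Bil$ be a counital multiplier $C^*$-bialgebra. Up to equivalence, a
quantum L\'evy process on $\Bil$ is a convolution semigroup of states
$(\lambda_t)_{t\ge0}$ which tends pointwise to the counit as $t\to0$. It is
\emph{Markov-regular} if the convergence is in norm. Lindsay and Skalski proved
that Markov-regular processes can be realised in Fock space, and characterised
their generating functionals (\cite{LS3}, Corollary 6.2 and Theorem 6.3). Here
we find out what becomes of these two theorems when regularity is dropped.

The first fails as badly as it could. Every spatial Arveson system is generated
by a quantum L\'evy process on a compact quantum semigroup
(Theorem~\ref{universal}). The failure is not caused by noncommutativity:
\emph{there is a compact metrisable monoid, with jointly continuous
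multiplication, carrying a L\'evy process with continuous paths which generates
a black noise} (Theorem~\ref{black}). We also locate the threshold.
A Fock space realisation exists whenever a natural variance over time $h$ is
$O(h)$ on a dense subset of $\Bil$ (Theorem~\ref{Fock}). For every function
$\psi$ tending to infinity at $0$, however slowly, the rate $O(h\psi(h))$ is
attained by one of our black noises. The second theorem, by contrast, has an
unbounded counterpart (Theorem~\ref{generators}). It describes the generating
functionals of \emph{all} convolution semigroups on any compact quantum
semigroup or locally compact quantum group, and it involves no range condition.

For purely algebraic $*$-bialgebras both questions were settled by Sch\"urmann
(\cite{Sch}). Generators are the normalised, real, conditionally positive
functionals, and every process lives in Fock space. This covers compact quantum
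groups, just as Hunt's theorem covers Lie groups (\cite{Hun}). The
$C^*$-algebraic theory was developed for Markov-regular processes in \cite{LS2}
and \cite{LS3}, where processes on general product systems are also defined.
Pointwise continuous semigroups were related to $C_0$-semigroups in
\cite{LSconv}. For locally compact quantum groups and \emph{symmetric}
functionals, Skalski and Viselter proved a generation theorem under further
technical hypotheses (\cite{SkV}). The characterisation of generators on
arbitrary compact quantum semigroups is recorded as unknown in \cite{FKS}.

Spatial product systems that are not of Fock type were discovered by Powers
(\cite{Pow}), and black noises by Tsirelson and Vershik (\cite{TsV}). Tsirelson
showed that Brownian motions in the unitary group of a Hilbert space, and in
commutative Polish groups, generate classical noises only (\cite{Ts1}). The
semigroups behind the familiar nonclassical flows (splitting, stickiness and
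coalescence) have discontinuous multiplication; see \cite{Ts2}. We know of no
earlier nonclassical example in a compact topological semigroup. Our
construction borrows from \cite{TsV}, Section 5, the idea of a hierarchy of
signals, each a nonlinear function of moving averages of the next. We show that
such hierarchies can be concatenated deterministically and continuously, and we
choose the nonlinearity so that the linear response vanishes exactly.

Generators are treated in Section 1. Sections 2 and 3 determine which product
systems occur and give criteria for Fock space realisation. The monoid is built
in Section 4 and the process in Section 5. Our counterexamples are semigroups,
not quantum groups, and we leave open whether the monoid can be taken to be
finite-dimensional.

\emph{General notations.} The tensor product of $C^*$-algebras is the minimal
one, and $M(\Al)$ is the multiplier algebra of $\Al$. Bounded functionals, slice
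maps and nondegenerate $*$-homomorphisms are extended strictly without change of
notation (see \cite{LS3}, Section 1). A \emph{substate} is a positive functional
of norm at most one, and a functional is \emph{real} if it is real on
selfadjoint elements. Partitions of $[0,t[$ into finitely many intervals are
directed by refinement, and $|I|$ is the length of $I$.

\section{Generating functionals on multiplier $C^*$-bialgebras}

This section introduces convolution semigroups and characterises their
generators.

\begin{defn}
A (\emph{counital}) \emph{multiplier $C^*$-bialgebra} is a $C^*$-algebra $\Bil$
with a nondegenerate $*$-homomorphism $\Delta:\Bil\to M(\Bil\ot\Bil)$ and a
character $\epsilon$ such that
\[
\Delta_2:=(\Delta\ot\id)\Delta=(\id\ot\Delta)\Delta,\qquad
(\epsilon\ot\id)\Delta=(\id\ot\epsilon)\Delta=\id .
\]
When $\Bil$ is unital we speak of a \emph{compact quantum semigroup}.
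\end{defn}

The commutative unital examples are the algebras $C(S)$, where $S$ is a compact
topological monoid and $(\Delta a)(x,y)=a(xy)$. For $\mu,\nu\in\Bil^*$ set
$\mu\star\nu=(\mu\ot\nu)\Delta$, $T_\mu=(\mu\ot\id)\Delta$ and
$R_\nu=(\id\ot\nu)\Delta$. Then
\begin{equation}\label{duality}
\nu(T_\mu a)=(\mu\star\nu)(a)=\mu(R_\nu a),\quad
R_{\mu\star\nu}=R_\mu R_\nu,\quad T_\mu R_\nu=R_\nu T_\mu .
\end{equation}
A \emph{convolution semigroup} is a family of substates
$\lambda=(\lambda_t)_{t\ge0}$ with $\lambda_{s+t}=\lambda_s\star\lambda_t$ and
$\lambda_t\to\lambda_0=\epsilon$ pointwise as $t\to0$. Its mass
$\|\lambda_t\|=\lambda_t(1)$ equals $e^{-\kappa t}$ for some $\kappa\ge0$.

\emph{In the rest of this section only, assume that every $T_\mu$ and $R_\mu$
maps $\Bil$ into $\Bil$.} This is automatic when $\Bil$ is unital. It also holds
when $\Delta(\Bil)(\Bil\ot1)$ and $\Delta(\Bil)(1\ot\Bil)$ lie in $\Bil\ot\Bil$,
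and so for the universal $C^*$-algebra of a locally compact quantum group.

By \eqref{duality}, $(R_{\lambda_t})_{t\ge0}$ is a contraction semigroup on
$\Bil$ which is weakly continuous at $0$. Such a semigroup is strongly
continuous, and its weak derivative at $0$ coincides with its generator
(\cite{Dav}, Chapter 1). Denote the generator by $Z_\lambda$. By the
\emph{generating functional} of $\lambda$ we mean
$\gamma_\lambda:=\epsilon\circ Z_\lambda$, with domain $\Dom Z_\lambda$. It is
the restriction to this domain of the derivative of $\lambda_t$ at $t=0$.

\begin{defn}
A \emph{pregenerator} is a linear functional $\gamma:D\to\Comp$ such that
\begin{itemize}
\item[(G1)] $D$ is a dense selfadjoint subspace of $\Bil$, and $\gamma$ is real;
\item[(G2)] $D$ is invariant under every $T_\mu$, and for each $a\in D$ the
functional $\mu\mapsto\gamma(T_\mu a)$ is weak*-continuous on $\Bil^*$;
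\item[(G3)] $\gamma(a)\le0$ whenever $a=a^*\in D$ and $\mu(a)\le\epsilon(a)$ for
every substate $\mu$.
\end{itemize}
It is \emph{maximal} if no pregenerator properly extends it.
\end{defn}

Condition (G2) provides a unique linear map $Z:D\to\Bil$ with
$\mu(Za)=\gamma(T_\mu a)$, and then $\gamma=\epsilon\circ Z$. If $1\in D$ and
$\gamma(1)=0$, the maximum principle (G3) says exactly that $\gamma$ is
conditionally positive, that is, positive on $D\cap\Ker\epsilon$.

\begin{thm}\label{generators}
Let $\Bil$ be as above.
\begin{itemize}
\item[(a)] Every pregenerator is a restriction of the generating functional of
a convolution semigroup.
\item[(b)] The map $\lambda\mapsto\gamma_\lambda$ is a bijection from the
convolution semigroups onto the maximal pregenerators.
\item[(c)] $\lambda$ consists of states if and only if
$\gamma_\lambda+c\epsilon$ violates \textup{(G3)} for every $c>0$. For unital
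$\Bil$ this is equivalent to $\gamma_\lambda(1)=0$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Let $\gamma:D\to\Comp$ be a pregenerator, with associated map $Z$. Consider
the convex cone
\[
\mathcal C=\{c(\mu-\epsilon): c\ge0,\ \mu\text{ a substate}\}.
\]
For selfadjoint $a_1,\dots,a_m\in D$ we claim that $(Za_i)_i$ lies in the norm
closure of $\{(R_\beta a_i)_i:\beta\in\mathcal C\}$. Otherwise the Hahn--Banach
theorem gives real functionals $\mu_i$ with $\sum\mu_i(Za_i)>0$ and
$\sum\mu_i(R_\beta a_i)\le0$ for all $\beta\in\mathcal C$. The selfadjoint
element $b=\sum T_{\mu_i}a_i$ of $D$ then satisfies $\gamma(b)>0$ and
$\beta(b)\le0$ for all $\beta\in\mathcal C$, contrary to (G3). Hence there is a
net $(\beta_\alpha)$ in $\mathcal C$ with $\|R_{\beta_\alpha}a-Za\|\to0$ for
every $a\in D$.

The functionals $\lambda^\alpha_t=\exp_\star(t\beta_\alpha)$ are substates.
Passing to a subnet, assume that they converge pointwise to a substate $\nu_t$
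for each $t$. By \eqref{duality}, $R_{\lambda^\alpha_t}a\to R_{\nu_t}a$ weakly.
Now
$R_{\lambda^\alpha_t}a-a=\int_0^tR_{\lambda^\alpha_s}R_{\beta_\alpha}a\,ds$, and
$\|R_{\lambda^\alpha_s}Za-Za\|\le2\|Za-b\|+s\|R_{\beta_\alpha}b\|$. Taking
limits, for $a,b\in D$,
\begin{equation}\label{nu}
\begin{aligned}
\|R_{\nu_t}a-a\|&\le t\|Za\|,\\
\|R_{\nu_t}a-a-tZa\|&\le2t\|Za-b\|+t^2\|Zb\|.
\end{aligned}
\end{equation}

In the nonunital case mass may escape, so $\nu$ need not be a semigroup. We do
have $\nu_{s+t}\ge\nu_s\star\nu_t$. Indeed, let $a\ge0$, put $y=\Delta(a)^{1/2}$
and let $e$ be a positive contraction in $\Bil\ot\Bil$. Then
\[
\lambda^\alpha_{s+t}(a)\ge(\lambda^\alpha_s\ot\lambda^\alpha_t)(yey)
\to(\nu_s\ot\nu_t)(yey),
\]
and we may let $e$ run through an approximate identity. For a partition $\pi$ of
$[0,t[$ with successive lengths $t_1,\dots,t_m$, put
$\nu_\pi=\nu_{t_1}\star\dots\star\nu_{t_m}$. This is a decreasing net of positive
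functionals, so it converges in norm to a substate $\lambda_t$. Partitions of
$[0,s+t[$ with a division point at $s$ are cofinal, so
$\lambda_{s+t}=\lambda_s\star\lambda_t$.

Put $\rho_0=\epsilon$ and $\rho_i=\rho_{i-1}\star\nu_{t_i}$, so that
$\rho_i(a)-\rho_{i-1}(a)=\rho_{i-1}(R_{\nu_{t_i}}a-a)$. By \eqref{nu},
$|\rho_i(b)-\epsilon(b)|\le t\|Zb\|$ for $b\in D$. Since $D$ is dense, $\lambda$
is a convolution semigroup. It also follows that
$|\rho_i(Za)-\gamma(a)|\le2\|Za-b\|+t\|Zb\|$. Summing over $i$, using the second
estimate in \eqref{nu} and refining $\pi$, we get
\[
|\lambda_t(a)-\epsilon(a)-t\gamma(a)|\le4t\|Za-b\|+2t^2\|Zb\|
\qquad(a,b\in D).
\]
As $b$ may be chosen arbitrarily close to $Za$, the derivative of $\lambda_t(a)$
at $0$ is $\gamma(a)$. Applied to the elements $T_\mu a$, this says that
$t^{-1}(R_{\lambda_t}a-a)\to Za$ weakly. Thus $Z\subset Z_\lambda$ and
$\gamma\subset\gamma_\lambda$.

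(b) Each $T_\mu$ commutes with $R_{\lambda_t}$, so it preserves $\Dom Z_\lambda$
and $\gamma_\lambda(T_\mu a)=\mu(Z_\lambda a)$. Conditions (G1) and (G3) are
clear. So $\gamma_\lambda$ is a pregenerator, and it determines $Z_\lambda$ and
hence $\lambda_t=\epsilon\circ R_{\lambda_t}$. By (a), any pregenerator
extending it is contained in some $\gamma_{\lambda'}$, and then
$Z_\lambda\subset Z_{\lambda'}$. One generator of a $C_0$-semigroup cannot
properly extend another, so $\gamma_\lambda$ is maximal. Surjectivity follows
from (a).

(c) If $\kappa>0$ then $\gamma_\lambda+\kappa\epsilon$ is the generating
functional of $(e^{\kappa t}\lambda_t)$, so it satisfies (G3). Conversely, if
$\gamma_\lambda+c\epsilon$ satisfies (G3) then $Z_\lambda+c\subset Z_{\lambda'}$
for some $\lambda'$, by (a). Equality holds as before, so $e^{ct}\lambda_t$ is a
substate and $\kappa\ge c$. In the unital case $\gamma_\lambda(1)=-\kappa$.
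\end{proof}

\begin{rems}
(i) If $D$ is also invariant under every $R_\mu$ then it is a core for
$Z_\lambda$, and the semigroup in (a) is unique. In general uniqueness fails;
see the end of Section 5.

(ii) Part (b) is an analogue of Phillips' theorem on maximal dissipative
operators in Hilbert space (\cite{Phi}). Approximating an operator that obeys
the maximum principle by jump generators is a device familiar from the
martingale problem (\cite{EtK}, Section 4.5).
\end{rems}

\section{Product systems of quantum L\'evy processes}

\emph{From here on $\Bil$ is any multiplier $C^*$-bialgebra, and convolution
semigroups consist of states.}

\begin{defn}
A \emph{pointed product system} $(E,\Omega)$ consists of Hilbert spaces $E_t$
($t\ge0$), associative unitaries $E_s\ot E_t\to E_{s+t}$ written
$x\ot y\mapsto xy$, and unit vectors $\Omega_t\in E_t$ with
$\Omega_s\Omega_t=\Omega_{s+t}$. Here $E_0=\Comp$ acts by scalar multiplication
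and $\Omega_0=1$. The system is \emph{continuous} if
$\|\Omega_hx-x\Omega_h\|\to0$ as $h\to0$, for all $t$ and $x\in E_t$.
\end{defn}

Let $\Hil$ be the inductive limit of the spaces $E_t$ under the isometries
$x\mapsto x\Omega_s$, and let $P_t$ be the projection of $\Hil$ onto $E_t$. The
product extends to unitaries $E_s\ot\Hil\to\Hil$, written $x\cdot_sz$, and
$V_hz:=\Omega_h\cdot_hz$ defines a semigroup of isometries. Continuity of
$(E,\Omega)$ means that $V$ is strongly continuous. In that case so is $P$,
because $P_{t+h}V_h=V_hP_t$ gives
\begin{equation}\label{Pcont}
\|(P_{t+h}-P_t)x\|^2=\|P_{t+h}x\|^2-\|P_{t+h}V_hx\|^2\le2\|x\|\,\|x-V_hx\|.
\end{equation}

Every Arveson system with a normalised unit (\cite{Arv}) is continuous. For then
$\Hil$ is separable and $V$ is weakly measurable, so $V$ is strongly continuous
on $]0,\infty[$ (\cite{HiP}, Section 10.2), and
$\|V_hx-x\|=\|V_{1+h}x-V_1x\|$. The basic examples are the \emph{Fock systems},
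in which $E_t$ is the symmetric Fock space over $L^2([0,t[;\kil)$, for a Hilbert
space $\kil$, and $\Omega_t$ is the vacuum.

\begin{defn}
A \emph{realisation} of a convolution semigroup $\lambda$ on $(E,\Omega)$ is a
family of nondegenerate representations $j_t:\Bil\to B(E_t)$ such that
\[
j_{s+t}=(j_s\ot j_t)\Delta,\qquad
\lambda_t=\la\Omega_t,j_t(\cdot)\Omega_t\ra .
\]
It is \emph{minimal} if the products
$(j_{t_1}(a_1)\Omega_{t_1})\cdots(j_{t_n}(a_n)\Omega_{t_n})$ with $\sum t_i=t$
are total in $E_t$. It is a \emph{Fock space realisation} if $(E,\Omega)$ is a
Fock system.
\end{defn}

The next construction is standard (cf.\ \cite{Sch}, \cite{Sk2}, \cite{BhM}). We
call the resulting $(E,\Omega)$ \emph{the product system of} $\lambda$.

\begin{propn}\label{minimal}
Every convolution semigroup has a minimal realisation. It is unique up to
isomorphism, it is contained in every realisation, and its product system is
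continuous.
\end{propn}

\begin{proof}
Let $(\varrho_t,H_t,\xi_t)$ be the GNS triple of $\lambda_t$. The vector
$\xi_s\ot\xi_t$ induces the state $\lambda_{s+t}$ in the representation
$(\varrho_s\ot\varrho_t)\Delta$. So there is a unique intertwining isometry
$H_{s+t}\to H_s\ot H_t$ taking $\xi_{s+t}$ to $\xi_s\ot\xi_t$. By
coassociativity these isometries make the spaces $\bigotimes_{I\in\pi}H_{|I|}$
an inductive system of nondegenerate representations of $\Bil$, indexed by the
partitions $\pi$ of $[0,t[$. Its limit $(j_t,E_t,\Omega_t)$, with product given
by concatenating partitions, is a minimal realisation. In any realisation the
closure of $j_t(\Bil)\Omega_t$ is a copy of $H_t$, and the products of these
subspaces form a copy of the same inductive system. This proves uniqueness and
containment.

For continuity let $x=j_t(a)\Omega_t$ and $y=\Delta(a)-1\ot a$. Then
\[
\|j_{h+t}(a)\Omega_{h+t}-\Omega_hx\|^2=\lambda_h(m),\quad\text{where }
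m=(\id\ot\lambda_t)(y^*y)\in M(\Bil),
\]
and $\epsilon(m)=0$. Choose a positive contraction $e\in\Bil$ with
$\epsilon(e)=1$. Then $\lambda_h(me)\to0$ and
$|\lambda_h(m-me)|^2\le\|m\|^2\lambda_h(1-e)\to0$, so $\lambda_h(m)\to0$. In the
same way $\|j_{t+h}(a)\Omega_{t+h}-x\Omega_h\|\to0$. Hence
$\|\Omega_hx-x\Omega_h\|\to0$. This property passes to products, by moving
$\Omega_h$ past one factor at a time, and then to their closed linear span.
\end{proof}

\begin{rem}
Given a realisation on a continuous system, $l_t=j_t(\cdot)\ot I$ acts on
$\Hil\cong E_t\ot\Hil$. The estimate just used shows that $t\mapsto l_t(a)$ is
strongly right-continuous. So Fock space realisations are precisely the Fock
space quantum L\'evy processes of \cite{LS3}, Section 6.
\end{rem}

Continuity is the only restriction on the product system. For the use of
continuous sections in the following proof, compare \cite{Sk1}.

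\begin{thm}\label{universal}
Every continuous pointed product system is the product system of a convolution
semigroup of pure states on a compact quantum semigroup $\Bil$. The
$C^*$-algebra $\Bil$ may be taken to be of type \textup{I}, and separable if the
spaces $E_t$ are. In particular, every spatial Arveson system occurs, with any
prescribed normalised unit.
\end{thm}

\begin{proof}
Define partial isometries $U_{s,t}:\Hil\ot\Hil\to\Hil$ by
$U_{s,t}(x\ot y)=(P_sx)\cdot_s(P_ty)$. Their initial and final projections are
$P_s\ot P_t$ and $P_{s+t}$. Since $(P_sx)\cdot_{s+h}z=(P_sx)\cdot_s(V_hz)$,
\[
\|(P_{s+h}x)\cdot_{s+h}z-(P_sx)\cdot_sz\|
\le\|(P_{s+h}-P_s)x\|\,\|z\|+\|x\|\,\|V_hz-z\| .
\]
With \eqref{Pcont} this shows that $U$ is jointly strongly continuous. So is
$U^*$, because it is weakly continuous and $\|U_{s,t}^*x\|=\|P_{s+t}x\|$ is
continuous.

Write $\mathcal K$ for the compact operators. By \eqref{Pcont}, $P$ is a
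projection in the multiplier algebra of $C_0(\Real_+;\mathcal K(\Hil))$. Let
\[
\Al=\{a\in C_0(\Real_+;\mathcal K(\Hil)): a(t)=P_ta(t)P_t\text{ for all }t\}
\]
be the corresponding corner. Then $\Al\ot\Al$ is the corner of
$C_0(\Real_+^2;\mathcal K(\Hil\ot\Hil))$ determined by $P_s\ot P_t$. Set
\[
(\Delta a)(s,t)=U_{s,t}^*\,a(s+t)\,U_{s,t},\qquad
\epsilon(a)=a(0)\in\mathcal K(E_0)=\Comp .
\]
The function $\Delta a$ vanishes at infinity. It is norm-continuous because
$a(s+t)$ is compact and $U^*$ is strongly continuous. So $\Delta$ is a
$*$-homomorphism $\Al\to\Al\ot\Al$. Both $(\Delta\ot\id)\Delta a$ and
$(\id\ot\Delta)\Delta a$, evaluated at $(r,s,t)$, equal $a(r+s+t)$ transported to
$E_r\ot E_s\ot E_t$. Putting $s=0$ or $t=0$ gives the counit identities. Hence
the unitisation $\Bil$ of $\Al$, with $\Delta$ and $\epsilon$ extended unitally,
is a compact quantum semigroup. It is of type I, and separable if $\Hil$ is.

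Let $j_t$ be the unital extension of $a\mapsto a(t)|_{E_t}$. Then
$j_{s+t}=(j_s\ot j_t)\Delta$ by construction, so the states
$\lambda_t=\la\Omega_t,j_t(\cdot)\Omega_t\ra$ satisfy the semigroup law. They are
pointwise continuous in $t$, since all the $\Omega_t$ are the same vector of
$\Hil$. Finally $j_t(\Al)=\mathcal K(E_t)$. Thus $\lambda_t$ is pure and
$j_t(\Bil)\Omega_t=E_t$, so the realisation is minimal.
\end{proof}

\section{Fock space realisations}

We first isolate the Fock part of a continuous pointed product system
$(E,\Omega)$. A partition $\pi$ of $[0,t[$ gives a factorisation
$E_t=\bigotimes_{I\in\pi}E_{|I|}$. Let $Q_I$ be the projection onto
$\Omega_{|I|}^\perp$ in the factor labelled by $I$, and set
\[
N_\pi=\sum_{I\in\pi}Q_I .
\]
If $I$ is subdivided into intervals $J$ then $1-Q_I=\prod(1-Q_J)$. Hence all
these operators commute, and $N_\pi$ increases under refinement. The space of
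\emph{additive} vectors is
\[
E^1_t=\{x\in E_t:N_\pi x=x\text{ for all }\pi\}.
\]
Taking partitions with a division point at $s$, one finds that
\begin{equation}\label{additive}
E^1_{s+t}=E^1_s\Omega_t\oplus\Omega_sE^1_t .
\end{equation}
So the subspaces $F_\pi=\bigotimes_{I\in\pi}(\Comp\Omega_{|I|}\oplus E^1_{|I|})$
of $E_t$ increase with $\pi$. Let $F_t$ be the closure of their union.

The following lemma is a form of the criterion of Tsirelson and Liebscher that
the type I part of a product system corresponds to finite spectral sets
(\cite{Ts1}, \cite{Ts2}, \cite{Lie}; see also \cite{BLM}). We include a short
proof.

\begin{lemma}\label{Fockpart}
\textup{(a)} $(F,\Omega)$ is a product subsystem isomorphic to a Fock system.

\textup{(b)} A vector $x\in E_t$ lies in $F_t$ if and only if
\begin{equation}\label{tight}
\lim_{n\to\infty}\sup_\pi\|1_{]n,\infty[}(N_\pi)x\|=0 .
\end{equation}
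\end{lemma}

\begin{proof}
(a) Let $\Hil^1$ be the closure of $\bigcup_tE^1_t$ in $\Hil$. By
\eqref{additive}, $\Hil^1=E^1_t\oplus V_t\Hil^1$. So $V$ restricts to a strongly
continuous semigroup of isometries of $\Hil^1$ whose ranges have zero
intersection. By Cooper's theorem (\cite{SzF}, Section III.9), it is unitarily
equivalent to the right shift on some $L^2(\Real_+;\kil)$, and then $E^1_t$
corresponds to $L^2([0,t[;\kil)$. This identifies $\Comp\Omega_t\oplus E^1_t$
with the sum of the vacuum and one-particle spaces of the Fock system over
$\kil$, compatibly with \eqref{additive}. Tensoring gives consistent
identifications of the spaces $F_\pi$ with their Fock counterparts. The union of
the latter is dense in Fock space, and (a) follows.

(b) The projections $1_{[0,n]}(N_\pi)$ decrease with $\pi$ to a projection $G_n$,
and \eqref{tight} says that $x$ is in the closure of $\bigcup_n\Ran G_n$. If
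$\pi$ has $n$ intervals then $F_\pi\subset\Ran G_n$, which proves necessity.
Conversely, let $x\in\Ran G_n$. Then $m_\pi=\la x,N_\pi x\ra$ increases to a
finite limit $m$. For $\sigma$ refining $\pi$, the operator $N_\sigma-N_\pi$ has
nonnegative integer spectrum and kernel
$\bigotimes_{I\in\pi}\Ker(N_{\sigma|I}-Q_I)$. These kernels decrease to $F_\pi$
as $\sigma$ is refined. Therefore
$\operatorname{dist}(x,F_\pi)^2\le m-m_\pi$, which tends to $0$.
\end{proof}

For a convolution semigroup $\lambda$ on $\Bil$, put
$\Theta_h=(\id\ot\lambda_h\ot\id)\Delta_2$ and define the \emph{variance}
\begin{equation}\label{variance}
v_a(h)=\|\Theta_h(a^*a)-\Theta_h(a)^*\Theta_h(a)\|\qquad(a\in\Bil).
\end{equation}
For $\Bil=C(S)$ this is $\sup_{x,y\in S}\Var a(xXy)$, where $X$ has law
$\lambda_h$. Since $\Theta_0=\Delta$ is multiplicative, $v_a(h)\to0$ whenever
$\Bil$ is unital.

\begin{thm}\label{Fock}
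Let $\lambda$ be a convolution semigroup on $\Bil$, with product system
$(E,\Omega)$. Then $\lambda$ has a Fock space realisation if and only if $E=F$.
This holds in each of the following cases:
\begin{itemize}
\item[(a)] $v_a(h)=O(h)$ as $h\to0$, for each $a$ in a dense subset of $\Bil$;
\item[(b)] $\Bil$ is cocommutative.
\end{itemize}
\end{thm}

\begin{proof}
If $E=F$, the minimal realisation is a Fock space realisation by
Lemma~\ref{Fockpart}(a). Conversely, a Fock space realisation embeds
$(E,\Omega)$ in a Fock system, by Proposition~\ref{minimal}. There $N_\pi$
commutes with the number operator and is dominated by it, so every vector
satisfies \eqref{tight}. The operators $N_\pi$ of $E$ are restrictions of those
of the Fock system, so $E=F$.

Since $F$ is a product subsystem, for (a) and (b) it suffices to verify
\eqref{tight} for $x=j_t(a)\Omega_t$, with $a$ in a dense set.

(a) Let $I=[s,s+h[$ and $r=t-s-h$. The vector $(1-Q_I)x$ is
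$(j_s\ot j_r)(\Theta_h(a))(\Omega_s\ot\Omega_r)$ with $\Omega_h$ inserted in the
middle. Hence
\[
\|Q_Ix\|^2=(\lambda_s\ot\lambda_r)
\big(\Theta_h(a^*a)-\Theta_h(a)^*\Theta_h(a)\big)\le v_a(h).
\]
Thus $\la x,N_\pi x\ra$ is bounded in $\pi$, and Chebyshev's inequality gives
\eqref{tight}.

(b) Let $A$ be a set of intervals of $\pi$, of total length $|A|$. Iterated
coproducts are symmetric, so we may permute the factors to put those in $A$ last.
This gives $\|\prod_{I\in A}(1-Q_I)x\|=\|P_{t-|A|}x\|$. Now let $A$ contain each
interval independently with probability $p$. Then
\[
\la x,(1-p)^{N_\pi}x\ra=\Big\la x,\prod_{I\in\pi}(1-pQ_I)x\Big\ra
=\Ex\|P_{t-|A|}x\|^2 .
\]
As $\Ex|A|=pt$, \eqref{Pcont} shows that this tends to $\|x\|^2$ as $p\to0$,
uniformly in $\pi$. The left side is at most
$\|x\|^2-(1-(1-p)^n)\|1_{]n,\infty[}(N_\pi)x\|^2$, so \eqref{tight} follows.
\end{proof}

\begin{rems}
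(i) If $\lambda$ is Markov-regular then $\|\Theta_h-\Delta\|=O(h)$, so (a) holds
for every $a$. It also holds if $\Bil$ has a dense $*$-subalgebra which is a
bialgebra in the algebraic sense, because $\lambda$ is differentiable on
finite-dimensional subcoalgebras. Thus (a) contains the existence of Fock space
realisations both in \cite{LS3} and for compact quantum groups. Case (b) is a
quantum counterpart of \cite{Ts1}, Theorem 1.8.

(ii) By Theorem~\ref{universal}, each Arveson system of type II gives a quantum
L\'evy process on a compact quantum semigroup with no Fock space realisation. The
remaining sections produce commutative examples.
\end{rems}

\section{A compact monoid of signals}

\emph{In this section we fix numbers $L\ge1$ and $0<\theta\le(60L)^{-2}$, and a
sequence of scales with $w_0=1$ and $0<w_{k+1}\le\theta w_k$.} For a bounded
measurable function $g:\Real\to\Real$ define
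\begin{equation}\label{recursion}
\begin{aligned}
A_k[g](s)&=\frac{L}{\sqrt{w_kw_{k+1}}}\int_{s-w_k}^sg(r)\,dr,\\
\Phi_k[g](s)&=\prod_{i=0}^2\sin\big(A_k[g](s-4iw_k)\big).
\end{aligned}
\end{equation}
The value $\Phi_k[g](s)$ depends only on the restriction of $g$ to $[s-9w_k,s]$,
and
\begin{equation}\label{Lip}
|\Phi_k[g](s)-\Phi_k[g'](s)|\le\sum_{i=0}^2|A_k[g-g'](s-4iw_k)| .
\end{equation}

\begin{defn}
A \emph{signal} is a sequence $u=(u_k)_{k\ge0}$ of continuous functions
$\Real\to[-1,1]$ such that $u_k=\Phi_k[u_{k+1}]$ for all $k$. Two signals $u$ and
$v$ \emph{agree on} a closed interval $J$, possibly unbounded, if
$u_k(s)=v_k(s)$ whenever $[s-10w_k,s]\subset J$.
\end{defn}

Let $\Sig$ be the set of signals, with the topology of locally uniform
convergence of each $u_k$. If $|g|\le1$ then $\Phi_k[g]$ is Lipschitz, with a
constant depending only on $k$. So $\Sig$ is compact and metrisable, by the
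Arzel\`a--Ascoli theorem. It contains $0$, and it is invariant under
$u\mapsto-u$ and under the translations $(\tau_tu)_k(s)=u_k(s-t)$.

\begin{lemma}\label{gluing}
\textup{(a)} Let $J_1$ and $J_2$ be closed intervals with $\max J_1=\min J_2$.
Signals which agree on $J_1$ and on $J_2$ agree on $J_1\cup J_2$.

\textup{(b)} For $u,v\in\Sig$ and $t\in\Real$ there is a unique signal
$u\glue{t}v$ which agrees with $u$ on $]-\infty,t]$ and with $v$ on $[t,\infty[$.
It depends continuously on $(u,v,t)$.
\end{lemma}

\begin{proof}
(a) Let $t$ be the common endpoint and put $J=J_1\cup J_2$. Let $d_k$ be the
supremum of $|u_k(s)-v_k(s)|$ over all $s$ with $[s-10w_k,s]\subset J$, or $0$ if
there are none. For such $s$ and $r\in[s-9w_k,s]$ we have
$[r-10w_{k+1},r]\subset J$. Hence $|u_{k+1}(r)-v_{k+1}(r)|\le d_{k+1}$, and this
difference vanishes unless $t<r<t+10w_{k+1}$. By \eqref{Lip},
\[
d_k\le\frac{3L}{\sqrt{w_kw_{k+1}}}\,10w_{k+1}d_{k+1}\le\tfrac12d_{k+1}.
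\]
Since $d_k\le2$ for all $k$, every $d_k$ is zero.

(b) Uniqueness follows from (a). For each $n$, let $z^n_n$ equal $u_n$ on
$]-\infty,t]$ and $v_n$ on $]t,\infty[$, and put $z^n_k=\Phi_k[z^n_{k+1}]$ for
$k<n$. By downward induction, $z^n_k(s)=u_k(s)$ for $s\le t$ and
$z^n_k(s)=v_k(s)$ for $s\ge t+10w_k$. A subsequence converges locally uniformly
for each $k$, and its limit is the required signal. The map
$(u,v,t)\mapsto u\glue{t}v$ has closed graph and takes values in a compact
space, so it is continuous.
\end{proof}

Let $S_0$ be the set of pairs $(t,u)\in\Real_+\times\Sig$ such that $u$ agrees
with $0$ on $]-\infty,0]$ and on $[t,\infty[$. We call $t$ the \emph{length} of
$(t,u)$. Define
\[
(t,u)(t',v)=(t+t',\,u\glue{t}\tau_tv).
\]
Let $S=S_0\cup\{\infty\}$ be the one-point compactification, with
$x\infty=\infty x=\infty$. For $u\in\Sig$ and $p\le q$ put
\[
X_{p,q}(u)=\big(q-p,\ \tau_{-p}((0\glue{p}u)\glue{q}0)\big)\in S_0 .
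\]

\begin{propn}\label{monoid}
$S$ is a compact, connected, metrisable topological monoid. The element
$X_{p,q}(u)$ is jointly continuous in $(p,q,u)$, and
\begin{equation}\label{flow}
X_{p,q}X_{q,r}=X_{p,r},\qquad X_{p+s,q+s}=X_{p,q}\circ\tau_{-s}
\qquad(p\le q\le r).
\end{equation}
Moreover $X_{p,q}(u)=X_{p,q}(v)$ if and only if $u$ and $v$ agree on $[p,q]$.
\end{propn}

\begin{proof}
For either bracketing of $(t,u)(t',v)(t'',z)$, the resulting signal agrees with
$u$ on $]-\infty,t]$, with $\tau_tv$ on $[t,t+t']$ and with $\tau_{t+t'}z$ on
$[t+t',\infty[$. So the product is associative, by Lemma~\ref{gluing}(a). The
same lemma shows that $(0,0)$ is the identity and is the only element of length
zero.

The set $S_0$ is closed in $\Real_+\times\Sig$. It is therefore locally compact
and second countable, and length is a proper map. The product is jointly
continuous on $S_0$ by Lemma~\ref{gluing}(b). It is continuous at pairs
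involving $\infty$ because length is additive and nonnegative.

By Lemma~\ref{gluing}(a), $X_{p,q}(u)$ is the only element of length $q-p$ whose
signal agrees with $\tau_{-p}u$ on $[0,q-p]$. This gives \eqref{flow} and the
last assertion. Continuity of $X$ follows from Lemma~\ref{gluing}(b). Finally,
the path $s\mapsto X_{0,s}(u)$, $0\le s\le t$, joins the identity to $(t,u)$, and
$S_0$ is dense in $S$. So $S$ is connected.
\end{proof}

\section{Black noise on a commutative $C^*$-bialgebra}

We now put a probability measure on $\Sig$ which makes $X$ a L\'evy process.
Call a family of $\sigma$-fields $(\Fld_J)$, indexed by closed intervals and
increasing with $J$, \emph{independent} if its members belonging to finitely
many intervals with disjoint interiors are always independent. The first lemma
is a central limit estimate, proved by Tikhomirov's method (\cite{Tik}). In it
and in Proposition~\ref{measure}, the constants implied by $O(\cdot)$ are
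absolute.

\begin{lemma}\label{CLT}
Let $(\Fld_J)$ be independent. Let $\xi$ be a measurable centred process with
$|\xi|\le1$, such that $\xi(r)$ is $\Fld_{[r-\ell,r]}$-measurable. Let
$Y=\int g(r)\xi(r)\,dr$, where $g$ is real, $|g|\le G$, and $g$ vanishes off a
set of measure $m$. Then
\[
\Ex e^{iY}=e^{-\frac12\Var Y}+O(G^3m\ell^2).
\]
\end{lemma}

\begin{proof}
Let $Y_r$ and $Y_r'$ be the contributions to $Y$ from $[r-\ell,r+\ell]$ and from
$[r-2\ell,r+2\ell]$. Both are $O(G\ell)$. The variable $Y-Y_r$ is independent of
$\xi(r)$, and $Y-Y'_r$ is independent of $(\xi(r),Y_r)$. Put
$\phi(x)=\Ex e^{ixY}$. For $0\le x\le1$,
\begin{align*}
\Ex[\xi(r)e^{ixY}]
&=\Ex[\xi(r)(e^{ixY_r}-1)e^{ix(Y-Y_r)}]\\
&=ix\,\Ex[\xi(r)Y_r\,e^{ix(Y-Y_r')}]+O(G^2\ell^2)\\
&=ix\,\Ex[\xi(r)Y]\,\phi(x)+O(G^2\ell^2).
\end{align*}
Multiplying by $ig(r)$ and integrating gives
$\phi'(x)=-x(\Var Y)\phi(x)+O(G^3m\ell^2)$. Solving this with $\phi(0)=1$ gives
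the result.
\end{proof}

From now on $\Fld_J$ denotes the $\sigma$-field on $\Sig$ generated by the
variables $u_k(s)$ with $[s-10w_k,s]\subset J$.

\begin{propn}\label{measure}
The constants $L$ and $\theta$ can be chosen so that, for every sequence of
scales as in Section \textup{4}, there is a probability measure $\Prob$ on $\Sig$
with the following properties:
\begin{itemize}
\item[(i)] $\Prob$ is invariant under translations and under $u\mapsto-u$;
\item[(ii)] the family $(\Fld_J)$ is independent;
\item[(iii)] $\Var u_k(s)>0$ for all $k$ and $s$.
\end{itemize}
\end{propn}

\begin{proof}
Let $W$ be a two-sided Brownian motion and fix $n$. Put
$Y_n(s)=w_n^{-1/2}(W(s)-W(s-w_n))$. For $k=n,n-1,\dots,0$ put
\[
u^n_k(s)=\prod_{i=0}^2\sin Y_k(s-4iw_k),\quad\text{where }
Y_k=A_k[u^n_{k+1}]\text{ for }k<n .
\]
Set $u^n_k=0$ for $k>n$. These processes are jointly stationary and change sign
with $W$. By induction, $Y_k(s)$ depends only on the increments of $W$ in
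$[s-2w_k,s]$, and $u^n_k(s)$ only on those in $[s-10w_k,s]$. So the three factors
of $u^n_k(s)$ are centred, and they belong to three intervals of length $2w_k$
separated by gaps of length $2w_k$.

Let $\rho_k(s)=\Ex[\sin Y_k(0)\sin Y_k(s)]$, which vanishes for $|s|\ge2w_k$.
Then
\begin{equation}\label{cube}
\Ex[u^n_k(0)u^n_k(s)]=\rho_k(s)^3 .
\end{equation}
Indeed, for $|s|<2w_k$ the six factors form three independent pairs. For
$|s|\ge2w_k$ the latest factor is independent of the other five. Put
\[
b_k=\frac{L^2}{w_k}\int\rho_k(s)^3\,ds,\qquad
\Psi(b)=2\int_0^1\big(e^{-b}\sinh bx\big)^3\,dx .
\]
By \eqref{cube}, $b_k$ is a positive multiple of the integral of a covariance
function, so $0\le b_k\le4L^2$. We claim that
\begin{equation}\label{renorm}
b_n=L^2\Psi(1),\qquad b_k=L^2\Psi(b_{k+1})+O(L^5\theta^{1/2})\quad(k<n).
\end{equation}

Let $k<n$ and $b=b_{k+1}$. Given $s$, put $x=\max(0,1-|s|/w_k)$ and
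$g_\pm=1_{[-w_k,0]}\pm1_{[s-w_k,s]}$. Then
\[
Y_k(0)\pm Y_k(s)=\frac{L}{\sqrt{w_kw_{k+1}}}\int g_\pm(r)u^n_{k+1}(r)\,dr ,
\]
and $\int g_\pm(r)g_\pm(r+h)\,dr=2w_k(1\pm x)+O(|h|)$. By \eqref{cube} at level
$k+1$, the variance of $Y_k(0)\pm Y_k(s)$ is $2b(1\pm x)+O(L^2\theta)$. Apply
Lemma~\ref{CLT} to the $\sigma$-fields of Brownian increments, with
$G=2L(w_kw_{k+1})^{-1/2}$, $m=2w_k$ and $\ell=10w_{k+1}$. It gives
\begin{align*}
\rho_k(s)&=\tfrac12\Ex\cos(Y_k(0)-Y_k(s))-\tfrac12\Ex\cos(Y_k(0)+Y_k(s))\\
&=e^{-b}\sinh bx+O(L^3\theta^{1/2}).
\end{align*}
For $k=n$ the same formula holds with $b=1$ and no error term, since $Y_n$ is
Gaussian. Cubing and integrating over $|s|\le2w_k$ proves \eqref{renorm}.

The function $\Psi$ is continuous and strictly positive on $]0,\infty[$. For
$b\ge1$ and $1-\frac1{2b}\le x\le1$ we have
$e^{-b}\sinh bx\ge\frac12(e^{-1/2}-e^{-3/2})>\frac16$, so $\Psi(b)\ge1/(216b)$.
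Put $c=1/2000$. Then $L^2\Psi\ge2c$ on $[1,4L^2]$, whatever $L$ is. Choose $L$ so
large that $L^2\Psi\ge2c$ on $[c,1]$ as well. Then choose $\theta\le(60L)^{-2}$
so small that the error in \eqref{renorm} is at most $c$. Downward induction
gives $b_k\ge c$ for all $k\le n$, uniformly in $n$.

For $n>k$ the functions $u^n_k$ lie in a fixed compact subset of $C(\Real)$. So
the laws of $(u^n_k)_{k\ge0}$ are tight, and a subsequence converges weakly to a
measure $\Prob$. The conditions defining signals are closed, and each holds for
large $n$, so $\Prob$ is carried by $\Sig$. Properties (i) and (ii) pass to weak
limits. So does the bound $L^2w_k^{-1}\int\Ex[u_k(0)u_k(s)]\,ds\ge c$, by
dominated convergence, and this gives (iii).
\end{proof}

Recall that a \emph{noise} is a stationary independent family of $\sigma$-fields
such that $\Fld_{[p,q]}$ and $\Fld_{[q,r]}$ generate $\Fld_{[p,r]}$. The spaces
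$L^2(\Fld_{[0,t]})$ then form a pointed product system, with $\Omega_t=1$. The
noise is \emph{black} if it is nontrivial and has no nonzero additive vectors
(\cite{Ts2}).

\begin{thm}\label{black}
Let $\psi$ be a positive function on $]0,1]$ with $\psi(h)\to\infty$ as $h\to0$.
There is a compact, connected, metrisable topological monoid $S$, and an
$S$-valued L\'evy process with continuous paths, whose convolution semigroup
$\lambda$ on $C(S)$ has the following properties:
\begin{itemize}
\item[(a)] the process generates a black noise, whose product system is that
of $\lambda$;
\item[(b)] $\lambda$ has no Fock space realisation;
\item[(c)] $v_a(h)=O(h\psi(h))$ as $h\to0$, for each $a$ in a dense
$*$-subalgebra of $C(S)$.
\end{itemize}
\end{thm}

\begin{proof}
Fix $L$ and $\theta$ as in Proposition~\ref{measure}.

\emph{Choice of scales.} For $k<n$ and $s\in\Real$, consider the functional
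\[
H(g)=(\Phi_k\circ\dots\circ\Phi_{n-1})[g](s),
\]
so that $u_k(s)=H(u_n)$ for every signal $u$. It is a smooth function of
$A_{n-1}[g]$. The first two derivatives of this function, with respect to the
supremum norm, are bounded in terms of $L$ and $w_0,\dots,w_{n-1}$ alone. Also
$\|A_{n-1}[\eta]\|_\infty\le L(w_{n-1}w_n)^{-1/2}\|\eta\|_1$. So there is a
constant $C_n$, \emph{depending only on $L$ and $w_0,\dots,w_{n-1}$}, such that
\begin{equation}\label{derivatives}
|H'(g)\eta|^2\le\frac{C_n}{w_n}\|\eta\|_1^2,\qquad
|H''(g)(\eta,\eta')|\le\frac{C_n}{w_n}\|\eta\|_1\|\eta'\|_1
\end{equation}
for all $k<n$, $s$ and $g$, and all bounded integrable $\eta$ and $\eta'$. Choose
$w_n\le\theta w_{n-1}$ recursively, so small that
\begin{equation}\label{scales}
C_n^2w_n\le1/n,\qquad\psi(h)\ge(132L)^{2n+2}\ \text{ for }h<w_n .
\end{equation}
Let $S$, $X$ and $\Prob$ be given by Propositions \ref{monoid}
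and~\ref{measure}.

\emph{The process.} The map $X_{p,q}$ and the restriction map
$u\mapsto(u_k|_{[p+10w_k,q]})_k$ are continuous on the compact metrisable space
$\Sig$, and by Proposition~\ref{monoid} they have the same fibres. Hence
$X_{p,q}$ generates $\Fld_{[p,q]}$. It now follows from \eqref{flow} that
$(X_{0,t})_{t\ge0}$ has stationary independent increments and that $(\Fld_J)$ is
a noise. The paths are continuous, so the laws $\lambda_t$ of $X_{0,t}$ form a
convolution semigroup.

Let $E_t=L^2(\Fld_{[0,t]})$, with product $f\cdot(g\circ\tau_{-s})$ for
$f\in E_s$ and $g\in E_t$. Let $j_t(a)$ be multiplication by $a(X_{0,t})$. This
is a realisation of $\lambda$. It is minimal because $j_t(C(S))1$ is dense in
$E_t$. By Proposition~\ref{measure}(iii), $E_t\ne\Comp1$ for every $t>0$.

(a) We must show that $E^1_t=\{0\}$. Let $f=\prod_{i=1}^mu_{k_i}(s_i)$ be a
monomial and let $n>\max k_i$. Write $w=w_n$ and $g=u_n$, and let $I=[p,p+w]$. We
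claim that
\begin{equation}\label{response}
\Var\big(\Ex[f\,|\,\Fld_I]\big)\le(341\,m^2C_nw)^2 .
\end{equation}

First observe that
\begin{equation}\label{noresponse}
\Ex[g(s)\,|\,\Fld_I]=0\quad\text{for every }s .
\end{equation}
Indeed, by \eqref{recursion}, $g(s)$ is a product of three centred factors,
measurable over three intervals separated by gaps of length $2w$. The interval
$I$ meets at most one of these. So some factor is independent of $\Fld_I$ and the
other two factors taken together.

Now $f=K(g)$, where $K$ is a product of $m$ functionals bounded by $1$ and
satisfying \eqref{derivatives}. Hence
$|K''(\cdot)(\eta,\eta')|\le m^2C_nw^{-1}\|\eta\|_1\|\eta'\|_1$. Put
\[
\eta=g1_{[p,\,p+11w]},\qquad\eta'=g1_{[p-10w,\,p+21w]},\qquad
I'=[p-10w,\,p+11w].
\]
Then $g-\eta$ is independent of $\Fld_I$, $\eta$ is $\Fld_{I'}$-measurable, and
$g-\eta'$ is independent of $\Fld_{I'}$. We have $\|\eta\|_1\le11w$, and the
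segment from $g-\eta$ to $g$ stays within $L^1$-distance $31w$ of $g-\eta'$.
Integrating $K'$ along this segment gives
\[
|K(g)-K(g-\eta)-K'(g-\eta')\eta|\le341\,m^2C_nw .
\]
The conditional expectation of $K(g-\eta)$ given $\Fld_I$ is a constant. The
linear term has the form $\int_p^{p+11w}\kappa(s)g(s)\,ds$, with a bounded kernel
$\kappa$ that is independent of $\Fld_{I'}$. Its conditional expectation is
$\int_p^{p+11w}\Ex[\kappa(s)]\,\Ex[g(s)\,|\,\Fld_I]\,ds$, which is zero by
\eqref{noresponse}. This proves \eqref{response}. By Jensen's inequality it also
holds for subintervals of $I$.

Suppose now that the factors of $f$ are among the generators of $\Fld_{[0,t]}$.
Partition $[0,t[$ into at most $t/w_n+1$ intervals of length at most $w_n$, and
call this partition $\pi$. Then
$1_{\{1\}}(N_\pi)f=\sum_{I\in\pi}(\Ex[f\,|\,\Fld_{\bar I}]-\Ex f)$, an orthogonal
sum. By \eqref{response} and \eqref{scales},
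\[
\|1_{\{1\}}(N_\pi)f\|^2\le341^2m^4(t+1)\,C_n^2w_n\longrightarrow0
\qquad(n\to\infty).
\]
Since $E^1_t\subset\Ran1_{\{1\}}(N_\pi)$ for every $\pi$, $f$ is orthogonal to
$E^1_t$. These monomials and the constants are total in $E_t$, so $E^1_t=\{0\}$.

(b) By (a), $F_t=\Comp1\ne E_t$ for $t>0$. Apply Theorem~\ref{Fock}.

(c) Consider the span of $1$ and the functions
\[
a(t,u)=\chi(t)\prod_{i=1}^mu_{k_i}(s_i),\qquad a(\infty)=0
\qquad(\chi\in C_c(\Real_+),\ m\ge0).
\]
It is a $*$-subalgebra of $C(S)$ which separates points, so it is dense. As
$v_a(h)^{1/2}$ is a seminorm in $a$, it suffices to treat one such function.

Let $w_n\le h<w_{n-1}$, where $n\ge2$ and $n>\max k_i$. Let $X$ and $X'$ be
independent copies of $X_{0,h}$, and let $x,y\in S_0$; if $x$ or $y$ is $\infty$
the variance vanishes. The elements $xXy$ and $xX'y$ have the same deterministic
length. Denote their signals by $z$ and $z'$, and the length of $x$ by $p$. Put
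\[
\delta_k=z_k-z_k',\qquad e_k=\sup_s\|\delta_k(s)\|_{L^2}.
\]
The two signals agree on $]-\infty,p]$ and on $[p+h,\infty[$, so $\delta_k$
vanishes off $[p,p+h+10w_k]$.

On the interval $[p+10w_n,p+h]$, which may be empty, $z_n$ and $z_n'$ are
translates of copies of the stationary process $u_n$. This process is centred,
and its covariance is bounded by $1$ and vanishes at lags beyond $2w_n$, as in
\eqref{cube}. The rest of the support of $\delta_n$ has measure at most $20w_n$.
So, for every interval $J$,
\[
\Big\|\int_J\delta_n(s)\,ds\Big\|_{L^2}\le2\sqrt{4w_nh}+40w_n\le44\sqrt{w_nh}.
\]
By \eqref{Lip}, $e_{n-1}\le132L(h/w_{n-1})^{1/2}$. For $k\le n-2$, $\delta_{k+1}$
is supported in a fixed interval of length at most $11w_{k+1}$. So \eqref{Lip}
and Minkowski's inequality give $e_k\le33L(w_{k+1}/w_k)^{1/2}e_{k+1}$. Therefore
$e_k\le(132L)^n(h/w_k)^{1/2}$ for all $k<n$, and
\begin{align*}
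\Var a(xXy)&=\tfrac12\Ex|a(xXy)-a(xX'y)|^2\\
&\le\|\chi\|_\infty^2\Big(\sum_{i=1}^mw_{k_i}^{-1/2}\Big)^2(132L)^{2n}h .
\end{align*}
This bound does not depend on $x$ or $y$, and $(132L)^{2n}\le\psi(h)$ by
\eqref{scales}.
\end{proof}

Thus Markov regularity cannot be omitted from \cite{LS3}, Corollary 6.2, even
for separable, unital, commutative $C^*$-bialgebras. Nor can the rate $O(h)$ in
Theorem~\ref{Fock}(a) be weakened by any divergent factor.

\begin{rems}
(i) If $d$ is a metric for $S$, then so is $d'(x,y)=\sup_{z\in S}d(xz,yz)$, and
right multiplications do not increase $d'$. So the maps $x\mapsto xX_{s,t}$ form a
stochastic flow of $1$-Lipschitz maps of a compact metric space which generates
a black noise.

(ii) The example shows that maximality is needed for uniqueness in
Theorem~\ref{generators}. Let $D$ consist of those $a\in C(S)$ for which there is
$Za\in C(S)$ with $a(xy)=a(x)+h(Za)(x)+o(h)$, uniformly over $x\in S$ and $y$ of
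length $h$. It is a unital $*$-algebra invariant under every $T_\mu$, and $Z$ is
a derivation commuting with every $T_\mu$. For $\chi\in C^1_c(\Real_+)$ it
contains $\chi(t)$, and also $\chi(t)u_k(s)$ when $\chi$ is supported in
$]s,\infty[$. These functions separate points by Lemma~\ref{gluing}(a), so $D$ is
dense. The pregenerator $\epsilon\circ Z$ is a point derivation, that is, a pure
drift in Sch\"urmann's terminology. Yet it is the restriction of the generating
functionals of both the deterministic motion $t\mapsto(t,0)$ and the process of
Theorem~\ref{black}.
\end{rems}

\end{document}
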